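\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Selling Information Beyond Two Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm chooses how much to produce before it knows the price of its output. Its marginal cost is shifted by a private type, and a monopolist offers it experiments about the price. We determine exactly when the monopolist can restrict herself to \emph{censorship}, which pools one tail of the states and reveals the rest. Let $h$ be the slope of the firm's supply curve, assumed smooth and positive. Censorship is optimal for every prior and every type distribution if and only if the positive and negative parts of $h'$ are both log-concave. In that case any mechanism can be replaced by two nested chains of censorship experiments, meeting at full information, without lowering the payment of any type. The positive result covers logit, probit and quadratic-cost decisions. We also derive the optimal mechanism in closed form for a newsvendor with a private cost.
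\end{abstract}

\section{Introduction}

Many buyers of information have to choose a quantity. A generator buys a price forecast and decides how much capacity to run. A lender buys a risk report and decides how large a loan to make. Such a buyer responds to every piece of news, and the news he values most depends on costs that only he knows. A forecaster can exploit this by offering several reports at different prices, each precise about some states and vague about others.

This paper asks which reports a monopolistic \emph{seller} (she) should offer to such a \emph{buyer} (he). The buyer chooses an action $a\in[0,1]$ and earns $a(\omega-t)-c(a)$. Here $\omega$ is an unknown state, $t$ is his private type, and $c$ is a convex cost. The seller may sell any experiment about $\omega$, but she cannot contract on the action.

As an example, let $\omega$ be tomorrow's electricity price and $t$ a generator's fuel cost. A generator with cheap fuel plans to run near capacity and mainly wants to be warned of low prices. One with expensive fuel mainly wants to hear about high prices. Full information is worth most to the generators in between.

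When $c=0$, only the actions $0$ and $1$ matter, and \citet{LSX} give the optimal mechanism. Describing optimal menus with many actions, states and types has been a basic open problem in this area since \citet{BBS}, and it is resolved only in special cases. There are two obstacles. First, a buyer who takes a report meant for another type will use it in his own way, and with many actions these double deviations cannot be ignored. Second, neither the value of a report nor the value of an upgrade is monotone in the type. The single-crossing condition therefore fails, and local incentive constraints need not imply global ones.

\subsection*{Main Result}

An \emph{upper censorship} experiment reveals low states and pools high states. A \emph{lower censorship} experiment does the reverse. We characterize the decision problems of the above form in which these experiments suffice.

The answer depends only on the slope $h$ of the buyer's supply curve. Censorship is optimal for all priors and type distributions if and only if the positive and negative parts of $h'$ are log-concave. The optimal menu then consists of two chains. As the type rises, the buyer first purchases increasingly informative upper censorship, then full information, and then decreasingly informative lower censorship. His payment rises and then falls. No regularity is required of the prior or of the type distribution. In fact, every mechanism is dominated \emph{type by type} by one of this form.

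The condition is strictly stronger than log-concavity of $h$, which turns out to be the exact condition when there are only two types. If the condition fails, censorship is strictly suboptimal in an instance with at most four states and four types.

\subsection*{Related Works}

\textbf{Selling information.}
\citet{BBS} study a buyer with private beliefs. They solve the cases of two states and two actions, and of two types, and obtain necessary conditions in general. \citet{Zhong} treats private beliefs with two states and a rich action set. \citet{LSX} allow arbitrary states and a private payoff type, with two actions. They show that threshold experiments are optimal and compute the thresholds from lower, upper and mixed virtual values. \citet{KHYang} solves a different many-action problem, in which the buyer uses consumer data to set prices. \citet{BKP} and \citet{CV} give algorithms, while \citet{BCVZ} and \citet{KSY} ask when selling only full information is exactly or approximately optimal. To our knowledge, the form of the optimal menu in our model was not known beyond two actions.

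\textbf{Screening with many products.}
The closest general result is due to \citet{FYang}. He identifies ``frontiers'' of products that are optimal for every type distribution, and applies them to truth-or-noise experiments. His types are ordered so that higher types value every product more, and his frontiers have increasing differences. Both properties fail here. The first step of our proof replaces a product by one whose value curve crosses it once, as his covering argument does. The remaining steps deal with incentive constraints that bind in both directions. Such countervailing incentives are studied under single crossing by \citet{LS} and \citet{Jullien}.

\textbf{Information design.}
We represent experiments by convex functions, as in \citet{GK}. \citet{KMZ} characterize when censorship solves a persuasion problem, and the crossing property in Lemma~\ref{lem:shape}(a) is familiar from that setting. A persuader chooses one experiment for a given objective. Our seller's objective for each experiment depends on which other types are tempted to buy it, and this is the source of the condition on $h'$.

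\section{Model and Problem Formulation}

\subsection{The Setup}

The state $\omega\in\R$ has distribution $G$ with finite mean $\mu$. The type $t$ lies in a Borel set $T\subseteq\R$, has distribution $F$, and is independent of $\omega$. Both distributions may have atoms. The buyer's utility is $a(\omega-t)-c(a)$ minus his payment.

If the posterior mean of $\omega$ is $m$, type $t$ chooses $a=H(m-t)$, where $H=(c')^{-1}$ is his \emph{supply curve}. It increases from $0$ to $1$. Until Section~\ref{sec:general} we assume that $h=H'$ is positive and twice continuously differentiable on $\R$. For a bounded function $\phi$ we write
\[
h_t(r)=h(r-t),\qquad v_t(\phi)=\int_\R \phi(r)\,h_t(r)\dd r .
\]

\subsection{Experiments and Their Values}

An experiment is a random signal about $\omega$. If $m$ is the posterior mean it induces, define
\begin{equation}\label{eq:I}
I(r)=\E(m-r)^+-(\mu-r)^+=\E(r-m)^+-(r-\mu)^+ .
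\end{equation}
Let $\bar I$ be this function for full information. The functions that arise from experiments are exactly those in
\[
\I=\{I:\ 0\le I\le \bar I,\ \text{and } I(r)+(\mu-r)^+ \text{ is convex in } r\}
\]
\citep{Strassen,GK}. They are $1$-Lipschitz and $\bar I$ vanishes at $\pm\infty$, so $\I$ is compact in the uniform norm. We identify an experiment with its function, as the next lemma permits.

\begin{lemma}[\textbf{Value of an Experiment}]
Relative to having no information, experiment $I$ is worth $v_t(I)$ to type $t$.
\end{lemma}
\begin{proof}
Let $W(y)=\max_a\{ay-c(a)\}$, so that $W'=H$. Taylor's formula gives
\[
W(m-t)-W(\mu-t)-(m-\mu)H(\mu-t)=\int\big[(m-r)^+-(\mu-r)^+-(m-\mu)\mathbf 1\{r<\mu\}\big]h_t(r)\dd r .
\]
The integrand is non-negative. Take expectations and use $\E m=\mu$.
\end{proof}

\subsection{Formulating the Seller's Problem}

Since the type and the state are independent, the seller gains nothing from several rounds of disclosure or from payments that depend on the signal \citep{BKP,LSX}. A \emph{mechanism} therefore assigns to each type a \emph{contract} $(I_t,p_t)\in\I\times\R$, with $p_t$ measurable in $t$. It is \emph{feasible} if
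\begin{equation}\label{eq:IC}
v_t(I_t)-p_t\ \ge\ \max\{0,\ v_t(I_x)-p_x\}\qquad\text{for all }t,x\in T .
\end{equation}
These constraints include all double deviations, because $v_t(I_x)$ is the value of $I_x$ when type $t$ uses it optimally. The seller maximizes $\int p_t\dd F(t)$ over feasible mechanisms. Every feasible payment is at most $K=\max\bar I$.

\section{The Optimal Mechanism}

Write $\omega=Q(\xi)$, where $Q$ is the quantile function of $G$ and the rank $\xi$ is uniform on $(0,1)$. At an atom of $G$ the seller draws the rank at random.

\begin{definition}[\textbf{Censorship}]
For $q\in[0,1]$, the \emph{upper censorship} $A_q$ reveals $\omega$ if $\xi\le q$ and otherwise sends one common signal. The \emph{lower censorship} $B_q$ reveals $\omega$ if $\xi>1-q$ and otherwise sends one common signal.
\end{definition}

Thus $A_0=B_0=0$ and $A_1=B_1=\bar I$. The formula
\[
A_q(r)+(\mu-r)^+=\int_0^q (Q(\xi)-r)^+\dd\xi+\Big(\int_q^1 (Q(\xi)-r)\dd\xi\Big)^+
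\]
shows that $A_q(r)$, and hence $v_t(A_q)$, is continuous and non-decreasing in $q$. The same holds for $B_q$.

\begin{definition}[\textbf{Two-Chain Mechanisms}]
A \emph{two-chain mechanism} is a feasible mechanism with non-negative payments for which there is a non-decreasing function $\theta:T\to[0,2]$ such that
\[
I_t=A_{\theta(t)}\ \text{ if }\theta(t)\le1,\qquad I_t=B_{2-\theta(t)}\ \text{ if }\theta(t)\ge1 .
\]
\end{definition}

By \eqref{eq:IC}, a more informative experiment cannot be cheaper. So the payment is non-decreasing on $\{\theta\le1\}$ and non-increasing on $\{\theta\ge1\}$.

\begin{definition}[\textbf{Log-Concave Flanks}]
The function $h$ has \emph{log-concave flanks} if $(h')^+$ and $(h')^-$ are log-concave. That is, each of the sets $\{h'>0\}$ and $\{h'<0\}$ is an interval on which $\log|h'|$ is concave.
\end{definition}

\begin{theorem}[\textbf{Characterization of the Optimality of Censorship}]\label{thm:main}
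The following are equivalent.
\begin{enumerate}
\item The function $h$ has log-concave flanks.
\item For every prior, every type set and every feasible mechanism, there is a two-chain mechanism in which each type pays at least as much.
\item For every prior and every type distribution, some two-chain mechanism is optimal.
\item For every prior with at most four states and every distribution with at most four types, some optimal mechanism uses only censorship experiments.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement 2 does not involve $F$. The restriction to two chains is therefore also without loss for a seller who is risk averse, or who maximizes her worst-case revenue over a set of type distributions.
\end{remark}

\begin{remark}
The theorem identifies the experiments and the order in which they are assigned. It reduces the choice of one experiment per type to the choice of one monotone function $\theta$. It does not give a formula for $\theta$, which depends on $F$ and $G$.
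\end{remark}

\subsection{Examples}

The entropic cost $c(a)=a\log a+(1-a)\log(1-a)$ gives the logistic density $h$. This also describes a binary choice made under a logit taste shock that arrives after the sale. Here $|h'(y)|=h(y)\tanh(|y|/2)$ is a product of log-concave functions on each side of $0$, so two chains are optimal. The same is true for the probit model and, more generally, for $h\propto e^{-|y|^n}$ with $n\ge2$. Quadratic cost is covered in Section~\ref{sec:costs}.

In contrast, take $h\propto\exp(-y^2/2-\cos y)$. This density is log-concave. However, $(\log|h'|)''(2\pi+\delta)=\delta/(2\pi)+O(\delta^2)$, which is positive for small $\delta>0$. For this buyer, censorship is sometimes strictly suboptimal.

\section{Proof of the Main Theorem}

We first record how value curves can cross. We then prove $1\Rightarrow2\Rightarrow3$. The implication $3\Rightarrow4$ is immediate, and Section~\ref{sec:necessity} proves $4\Rightarrow1$. Changing the signs of states and types exchanges upper and lower censorship and replaces $h(y)$ by $h(-y)$. We refer to this as \emph{reflection}.

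\subsection{Useful Properties of Censorship}

Let $\phi$ be continuous and vanish at $\pm\infty$. Call $\phi$ \emph{upcrossing} if, for some $r_0\in[-\infty,\infty]$, it is non-positive to the left of $r_0$ and non-negative to the right. Call $\phi$ a \emph{wave} if $\phi^+$ is quasi-concave and either $\phi$ or $-\phi$ is upcrossing.

\begin{lemma}[\textbf{Differences of Experiments}]\label{lem:shape}
Let $q\in[0,1]$.
\begin{enumerate}
\item[(a)] For every $I\in\I$, the function $I-A_q$ is upcrossing.
\item[(b)] For every censorship experiment $J$, the function $A_q-J$ is a wave.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_q\ge\mu$ and $n_q\le\mu$ be the means of the states pooled by $A_q$ and $B_q$. For $q=1$, let them be the ends of the support of $G$.

(a) The cases $q=0,1$ are clear. For $r\le Q(q)$ we have $A_q=\bar I\ge I$. For $r\ge m_q$ we have $A_q=0\le I$. In between, $A_q(r)+(\mu-r)^+$ is affine. So $I-A_q$ is convex there and starts from a non-positive value.

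(b) By \eqref{eq:I}, the right derivative of $I$ is $\Pr(m\le r)-\mathbf 1\{r\ge\mu\}$. Under $A_q$, the probability $\Pr(m\le r)$ equals $\min\{G(r),q\}$ for $r<m_q$ and $1$ afterwards. Under $B_q$, it equals $0$ for $r<n_q$ and $\max\{G(r),1-q\}$ afterwards.

If $J=A_{q'}$ with $q'\ge q$, the difference is non-positive. If $q'<q$, it is non-negative, rises until $m_{q'}$, and then falls. If $J=B_{q'}$, the difference rises from $0$ until $n_{q'}$, falls on $[n_{q'},m_q]$, and is non-positive after $m_q$. In each case it is a wave.
\end{proof}

The next lemma is the only place where the sufficiency proof uses the condition on $h$.

\begin{lemma}[\textbf{Crossing of Value Curves}]\label{lem:order}
If $h$ has log-concave flanks, then $h$ is log-concave and the following hold.
\begin{enumerate}
\item[(P1)] If $\phi$ is upcrossing, $t<x$ and $v_t(\phi)>0$, then $v_x(\phi)\ge0$.
\item[(P2)] If $\phi$ is a wave, $t<z<x$ and $v_t(\phi),v_x(\phi)\ge\delta>0$, then $v_z(\phi)\ge\delta$.
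\end{enumerate}
\end{lemma}
\begin{proof}
Since $h$ is positive and integrable, $\{h'>0\}$ is a left half-line and $\{h'<0\}$ is a right half-line. On each, $h$ is a tail integral of a log-concave function, and so is log-concave. Hence $\psi=-h'/h$ is non-decreasing on $\R$, and $h_x/h_t$ is non-decreasing for $t<x$. If $\phi$ crosses upward at a finite $r_0$, then $v_x(\phi)\ge (h_x/h_t)(r_0)\,v_t(\phi)$. This gives (P1), since infinite $r_0$ is trivial.

For (P2), by reflection assume that $\phi\ge0$ to the left of $r_0$ and $\phi\le0$ to the right, where $r_0=\infty$ is allowed. Let $\alpha<r_0$ maximize $\phi$. Put $D(t)=v_t(\phi)$, so that $D'(t)=-\int\phi\,h_t'$. If (P2) failed, $D$ would fall and later rise to a positive value. It thus suffices to show that
\begin{equation}\label{eq:claim}
t<x,\quad D'(t)<0,\quad D(x)>0\quad\Longrightarrow\quad D'(x)\le0 .
\end{equation}

Suppose first that $r_0$ is finite and $h_x'(r_0)\ge0$. Since $\psi$ is non-decreasing,
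\[
D'(x)=\int\phi(r)\,\psi(r-x)\,h_x(r)\dd r\le\psi(r_0-x)\,D(x)\le0 .
\]

Otherwise $r_0$ is infinite or lies in the half-line $L=\{h_x'<0\}$. On $L$ we also have $h_t'<0$, and $h_x'/h_t'$ is non-decreasing because $(h')^-$ is log-concave. Define
\[
\kappa=\min\Big\{\frac{h_x(\alpha)}{h_t(\alpha)},\ \frac{h_x'(r_0)}{h_t'(r_0)}\Big\}>0,\qquad k=h_x-\kappa h_t,
\]
omitting the second ratio if $r_0=\infty$. Then $D'(x)-\kappa D'(t)=-\int\phi\,k'$, and \eqref{eq:claim} follows once we show that this is non-positive.

To the right of $r_0$, both $\phi$ and $k'$ are non-positive, so $-\phi k'\le0$. To the left, each set $\{\phi>\ell\}$ with $0<\ell<\phi(\alpha)$ is an interval $(y_\ell,y_\ell')$ with $y_\ell\le\alpha\le y_\ell'\le r_0$. Therefore
\[
-\int_{-\infty}^{r_0}\phi\,k'=\int_0^{\phi(\alpha)}\big[k(y_\ell)-k(y_\ell')\big]\dd\ell .
\]
It remains to check that $k(y)\le k(y')$ whenever $y\le\alpha\le y'\le r_0$. The choice of $\kappa$ gives $k(y')\ge0$, so we may assume $k(y)>0$. Then $\kappa<h_x(\alpha)/h_t(\alpha)$, so $\kappa=h_x'(r_0)/h_t'(r_0)$, and $k>0$ on $[y,r_0]$. At points of $[y,r_0]$ in $L$, we have $k'=h_t'\,(h_x'/h_t'-\kappa)\ge0$. At the other points, $k=h_x\,(1-\kappa h_t/h_x)$ is a product of two positive factors with non-negative derivatives. So $k$ is non-decreasing on $[y,r_0]$.
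\end{proof}

Both (P1) and (P2) are preserved by reflection. For (P1), apply its contrapositive to $-\phi$.

\subsection{Deriving the Optimal Mechanism}

\begin{proposition}\label{prop:finite}
Suppose that (P1) and (P2) hold and $T$ is finite. For every feasible mechanism there is a two-chain mechanism in which each type pays at least as much.
\end{proposition}
\begin{proof}
A \emph{menu} is a finite set of contracts that contains the null contract $(0,0)$. Assigning to each type a best response from a menu gives a feasible mechanism.

Start from the given contracts and the null contract. Delete those with negative prices and let their buyers choose again. No payment falls, and all payments become non-negative. Among the feasible mechanisms in which each type pays at least this much, choose one, $(I_t,p_t)$, that maximizes $\sum_t p_t$. It exists by compactness. Write $U(t)=v_t(I_t)-p_t$. Maximality has the following consequence.
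\begin{quote}
$(\star)$ If a menu gives every type $t$ a best response priced at least $p_t$, then it gives no type $t$ a best response priced above $p_t$.
\end{quote}
Call $t$ a \emph{left record} if $p_s\le p_t$ for all $s<t$, and a \emph{right record} if $p_s\le p_t$ for all $s>t$.

\medskip
\emph{Step 1: a censorship contract for each record.}
Let $t$ be a left record. We find $q_t$ such that the contract $(A_{q_t},p_t)$ has three properties.
\begin{enumerate}
\item[(i)] It gives $t$ utility $U(t)$, and gives each $x>t$ at most $U(x)$.
\item[(ii)] If no $x>t$ has $p_x\ge p_t$, then $q_t=1$.
\item[(iii)] If some $x>t$ has $p_x\ge p_t$, then it gives one such $x$ exactly $U(x)$.
\end{enumerate}
Let $\underline q$ be the least $q$ with $v_t(A_q)=v_t(I_t)$. For $q<\underline q$ we have $v_t(I_t-A_q)>0$. Lemma~\ref{lem:shape}(a) and (P1) then give $v_x(A_q)\le v_x(I_t)$ for all $x>t$. This inequality extends to $q=\underline q$ by continuity, and it is trivial if $\underline q=0$. By \eqref{eq:IC}, the number $\underline q$ therefore satisfies
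\begin{equation}\label{eq:noenvy}
v_x(A_q)-v_t(A_q)\le U(x)-U(t)\qquad\text{for all }x>t .
\end{equation}
Let $q_t$ be the largest $q\in[0,1]$ satisfying \eqref{eq:noenvy}, and put $p'=v_t(A_{q_t})-U(t)\ge p_t$.

Add $(A_{q_t},p')$ to the menu formed by the contracts $(I_s,p_s)$ and the null contract. The new contract is a best response for $t$. Each $x>t$ still has his old contract as a best response. Each $s<t$ either keeps his contract or moves to the new one, whose price is $p'\ge p_t\ge p_s$. So $(\star)$ applies and gives $p'=p_t$, which proves (i).

If $q_t<1$, then \eqref{eq:noenvy} is tight for some $x>t$. The new contract is a best response for this $x$, so $(\star)$ gives $p_x\ge p_t$. This proves (ii), and also (iii) when $q_t<1$. If $q_t=1$, any $x>t$ with $p_x\ge p_t$ obtains $v_x(\bar I)-p_t\ge U(x)$, and (i) makes this an equality.

By reflection, each right record $t$ has a contract $(B_{q'_t},p_t)$ with the reflected properties. Let $M$ be the menu formed by all these contracts and the null contract.

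\medskip
\emph{Step 2: a contract of $M$ priced below $p_x$ gives type $x$ at most $U(x)$.}
This holds for the null contract. Suppose that the contract is the upper censorship of a left record $s$ with $p_s<p_x$. Then $x>s$ by the definition of a record, and (i) applies. Right records are symmetric. In particular, every record $t$ has a best response in $M$ priced at least $p_t$.

\medskip
\emph{Step 3: every type is a record.}
Let $z$ be neither a left nor a right record. By reflection, assume that a type with the highest payment lies to the right of $z$. Among the types below $z$, let $t$ be the largest one at which their highest payment is attained. Then $t$ is a left record, and every type in $(t,z]$ pays less than $p_t$. By (iii), there is a type $x>t$ with $p_x\ge p_t$ who obtains exactly $U(x)$ from $(A_{q_t},p_t)$. Necessarily $x>z$.

Take any $(J,\pi)\in M$ with $\pi<p_t$. By Step 2, both $t$ and $x$ weakly prefer $(A_{q_t},p_t)$ to it:
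\[
v_t(A_{q_t}-J)\ge p_t-\pi>0,\qquad v_x(A_{q_t}-J)\ge p_t-\pi .
\]
By Lemma~\ref{lem:shape}(b) and (P2), so does $z$. Hence $z$ has a best response in $M$ priced at least $p_t>p_z$. This argument applies to every type that is not a record, and Step 2 covers the records. So the existence of $z$ contradicts $(\star)$.

\medskip
\emph{Step 4: ordering the contracts.}
Let $p^*=\max_t p_t$. By Step 3, the types paying $p^*$ form an interval of $T$. The types to its left are left records and those to its right are right records. By (ii), applied to the last type paying $p^*$, we have $(\bar I,p^*)\in M$.

Assign $(\bar I,p^*)$ to the types paying $p^*$. Assign to each type $t$ on the left the upper censorship with the largest $q$ among those that $M$ offers at price $p_t$. Treat the right side symmetrically.

By Step 2 and $(\star)$, every type $t$ has a best response priced exactly $p_t$. The assigned contract is best at that price. This is clear for $p^*$. For a type $t$ on the left, the assigned contract gives at least $U(t)$. Any lower censorship at that price belongs to a right record above $t$, and so gives at most $U(t)$. The assignment is therefore feasible. Within each chain, a more expensive assigned contract must have a larger $q$, since otherwise no type would choose it. Hence $\theta$ is non-decreasing.
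\end{proof}

\begin{proof}[Proof of $1\Rightarrow2\Rightarrow3$]
Fix a feasible mechanism with payments $p^0_t$ on an arbitrary type set $T$. Consider assignments $t\mapsto(\theta(t),p_t)$ in the compact product space $([0,2]\times[0,K])^T$. For a finite $S\subseteq T$, take those assignments that on $S$ satisfy \eqref{eq:IC}, have $\theta$ non-decreasing, and have $p_t\ge p_t^0$. This set is closed. It is non-empty by Lemma~\ref{lem:order} and Proposition~\ref{prop:finite}, and it shrinks as $S$ grows. So one assignment works for every $S$. Its payment is monotone on each of two intervals, and hence measurable. This proves statement 2.

By statement 2, there are two-chain mechanisms whose revenues approach the supremum. Their functions $\theta$ are monotone, and their payments are bounded and single-peaked. Helly's selection theorem gives a subsequence that converges pointwise. The limit is a two-chain mechanism, and it is optimal by dominated convergence.
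\end{proof}

\subsection{Necessity of Log-Concave Flanks}\label{sec:necessity}

The implication $4\Rightarrow1$ follows from the next two propositions. The first is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:two}
If $h$ is not log-concave, there is an instance with two types and at most four states in which no optimal mechanism uses only censorship.
\end{proposition}

With two types, every type is a record, so the proof of Proposition~\ref{prop:finite} needs only (P1). Since (P1) used only log-concavity of $h$, that is the exact condition for two types. With more types, a buyer in the middle of one chain may be attracted by a cheap contract on the other. The next proof builds such an instance.

\begin{proposition}\label{prop:four}
If $h$ is log-concave but does not have log-concave flanks, there is an instance with four types and two states in which no optimal mechanism uses only censorship.
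\end{proposition}
\begin{proof}
By reflection, assume that $\log|h'|$ is not concave on the half-line $\{h'<0\}$.

\medskip
\emph{Step 1: the types and the prior.}
On this half-line define $\Phi$ by $\Phi(h(y))=-h'(y)$. Then $\Phi'(h(y))=-(\log|h'|)'(y)$, so $\Phi$ is not concave. Choose $y_x<y_z<y_t$ in the half-line such that $\Phi(h(y_z))$ lies strictly below the chord of $\Phi$ between $h(y_t)$ and $h(y_x)$.

Recall that $\psi(y)=\Phi(h(y))/h(y)$ is non-decreasing. On a maximal interval where $\Phi$ lies below the chord, $\Phi$ is not linear, because it meets the chord at both ends. So we may choose $y_z$ with $\psi(y_z)>\psi(y_x)$.

Let $t=-y_t$, $z=-y_z$ and $x=-y_x$. The chord inequality says that $(h_x-h_z)/(h_x-h_t)$ has a negative derivative at $0$. Hence, on a small interval $[-\epsilon,\epsilon]$,
\begin{equation}\label{eq:ratios}
h_t<h_z<h_x,\quad\text{and}\quad h_x,\ \ \frac{h_t}{h_x},\ \ \frac{h_z}{h_x},\ \ \frac{h_x-h_z}{h_x-h_t}\quad\text{are strictly decreasing.}
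\end{equation}
Choose also $w_1,w_2$ with $h'_{w_i}(0)>0$ and $h_{w_1}(0)<h_t(0)<h_{w_2}(0)<h_x(0)$. Shrink $\epsilon$ so that $h_{w_1}<h_t<h_{w_2}$ on $[-\epsilon,\epsilon]$, and so that $h_w$ is increasing and below $h_x$ there for every $w$ between $w_1$ and $w_2$.

Let $\omega=\pm\epsilon$ with equal probabilities. Every $I\in\I$ vanishes outside $[-\epsilon,\epsilon]$. For $q\le1/2$,
\[
A_q(r)=\big(q(r+\epsilon)-r^+\big)^+,\qquad B_q(r)=A_q(-r),
\]
and $A_{1/2}=\bar I$. The two chains share only $0$ and $\bar I$. We will use the following consequence of Lemma~\ref{lem:shape}(a). If $I\ne A_q$, $g>0$, and $\rho$ is strictly decreasing on $[-\epsilon,\epsilon]$, then
\begin{equation}\label{eq:strict}
\int(I-A_q)\,g=0\quad\Longrightarrow\quad\int(I-A_q)\,g\,\rho<0 .
\end{equation}

\medskip
\emph{Step 2: a menu.}
Let $A=A_{1/4}$ and $u=(v_x-v_t)(A)>0$. Price each experiment at $P(I)=v_x(I)-u$. A type $s$ who buys $I$ then obtains $u-(v_x-v_s)(I)$. From $A$, type $t$ obtains $0$ and type $z$ obtains a positive amount.

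Let $B^0$ be the lower censorship with $(v_x-v_t)(B^0)=u$. It is neither $0$ nor $\bar I$. Apply \eqref{eq:strict} with $g=h_x-h_t$, first with $\rho=(h_x-h_z)/g$ and then with $\rho=h_x/g$. Together with $P(B^0)=v_t(B^0)$, this shows that $B=B^0$ satisfies
\begin{equation}\label{eq:B}
(v_x-v_z)(B)<(v_x-v_z)(A),\qquad P(B)<P(A),\qquad v_{w_1}(B)<P(B)<v_{w_2}(B).
\end{equation}
Now fix a slightly more informative lower censorship $B\neq\bar I$ that still satisfies \eqref{eq:B}. Type $t$ obtains negative utility from $B$, while type $z$ strictly prefers $B$ to $A$. Choose the fourth type $w$ between $w_1$ and $w_2$ so that $v_w(B)=P(B)$.

Let $\tilde A$ be the upper censorship with $(v_x-v_z)(\tilde A)=(v_x-v_z)(B)$. By \eqref{eq:strict} with $g=h_x-h_z$ and $\rho=h_x/g$, we have $P(\tilde A)>P(B)$. Let $I^*=(1-\gamma)B+\gamma\tilde A$, where $\gamma>0$ is so small that $t$ obtains negative utility from $I^*$. Then $P(I^*)>P(B)$, and $z$ is indifferent between $I^*$ and $B$.

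Offer $A$, $B$, $I^*$ and $\bar I$ at the prices $P$, along with the null contract. It is a best response for $t$ to buy $A$, for $z$ to buy $I^*$, and for $x$ to buy $\bar I$. Type $w$ is willing to buy $B$, the cheapest of the four, so he has a best response priced at least $P(B)$.

\medskip
\emph{Step 3: the type distribution.}
We claim that for some $\lambda\in(0,1)$, the experiment $A$ is the unique maximizer of $v_t-\lambda v_x$ among censorship experiments. On $[-\epsilon,\epsilon]$ we have $\partial_qA_q(r)=(r+\epsilon)\mathbf 1\{r<q\epsilon/(1-q)\}$. By \eqref{eq:ratios}, the ratio $\partial_qv_t(A_q)/\partial_qv_x(A_q)$ lies in $(0,1)$ and strictly decreases on $(0,1/2)$. Let $\lambda$ be its value at $q=1/4$. Then $A$ is uniquely best among upper censorships. Any other censorship is strictly worse than the upper censorship with the same value of $v_x$, by \eqref{eq:strict} with $g=h_x$ and $\rho=h_t/h_x$. This proves the claim. By reflection, $B$ is the unique maximizer of $v_w-\lambda'v_x$ among censorship experiments for some $\lambda'\in(0,1)$.

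Give the types $x,t,w,z$ the weights $2$, $1/\lambda-1$, $1/\lambda'-1$ and $\eta>0$, which we leave unnormalized. The menu of Step 2 earns at least $R+\eta P(I^*)$, where
\[
R=2P(\bar I)+(1/\lambda-1)P(A)+(1/\lambda'-1)P(B).
\]
Consider a feasible mechanism that uses only censorship. Add the two constraints that $x$ does not imitate $t$ or $w$, and use the participation constraints of $t$ and $w$. The revenue from these three types is then at most
\begin{equation}\label{eq:R}
2v_x(\bar I)+\big[v_t(I_t)/\lambda-v_x(I_t)\big]+\big[v_w(I_w)/\lambda'-v_x(I_w)\big]\ \le\ R .
\end{equation}
It equals $R$ only if $t$ receives $(A,P(A))$, $w$ receives $(B,P(B))$, and $x$ has utility $u$.

\medskip
\emph{Step 4: censorship loses revenue.}
Suppose that censorship were optimal along a sequence $\eta\to0$. By \eqref{eq:R}, in these optimal mechanisms $z$ pays at least $P(I^*)$, and the other types yield at least $R-\eta K$. Their prices are bounded, since they are at most $K$ and differ by at most $K$. Passing to a limit gives a feasible censorship mechanism that earns exactly $R$ from $x,t,w$. In it, $z$ receives a contract $(J,\pi)$ with $\pi\ge P(I^*)>P(B)$.

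Suppose that $J$ is a lower censorship. The incentive constraints of $z$ and $x$ give
\[
v_z(J-B)\ \ge\ \pi-P(B)\ \ge\ v_x(J-B).
\]
The middle term is positive, so $J\ge B$ and $J\ne B$. This contradicts $h_z<h_x$.

Suppose that $J$ is an upper censorship. Since $z$ strictly prefers $B$ to $A$, the incentive constraints of $z$, $t$ and $x$ give
\[
v_z(J-A)\ >\ \pi-P(A)\ \ge\ \max\{v_t(J-A),\,v_x(J-A)\}.
\]
But $J-A$ has constant sign and $h_t<h_z<h_x$, so this is also impossible. Hence censorship is suboptimal for all small $\eta$.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{General Cost Functions}\label{sec:costs}

Let type $t$ earn $a\omega-c_t(a)$ for an arbitrary continuous convex cost $c_t$ on $[0,1]$, with supply curve $H_t$. The value of an experiment is then $v_t(I)=\int I\dd H_t$. Our proofs of statements 2 and 3 of Theorem~\ref{thm:main} apply whenever these functionals satisfy (P1) and (P2). There are two further useful cases.

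First, (P1) and (P2) survive weak limits of the $H_t$. As $n\to\infty$, the densities proportional to $e^{-|y|^n}$ converge to a uniform density. After a change of location and scale, this covers \emph{quadratic cost with a capacity constraint}. Normal densities with vanishing variance give the two-action model.

Second, the type need not be a shift. Suppose that the $H_t$ have densities $h(t,r)$ with respect to a common measure, and that $h$ is totally positive of order three. This means that $\det[h(t_i,r_j)]\ge0$ for increasing sequences $(t_i)$ and $(r_j)$ of length at most three. We use the variation-diminishing theorem \citep[Chapter 5, Theorem 3.1]{Karlin}. It states that if $\phi$ has at most two sign changes, then $t\mapsto v_t(\phi)$ has no more, and that if the numbers are equal the signs occur in the same order. Property (P1) is immediate. If (P2) failed, then for some $\delta'>0$ the function $t\mapsto v_t(\phi-\delta')$ would have the signs $+,-,+$. This is impossible because $\{\phi>\delta'\}$ is an interval. So two chains are optimal whenever the supply curves form a natural exponential family. This includes binomial families, in which the buyer has finitely many actions.

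\subsection{Quantile Decisions}

We finally solve a many-action problem whose payoff is not linear in the state. A newsvendor faces demand $\omega\in[0,1]$, stocks $a\in[0,1]$, and loses $t(a-\omega)^++(1-t)(\omega-a)^+$. His best action is a $(1-t)$-quantile of his posterior. The prior is arbitrary. The type $t\in[0,1]$ has a positive, continuously differentiable density $f$. We assume that $F+tf$ and $F-(1-t)f$ are strictly increasing.

Let $\ell(t)$ be the expected loss without information. It is concave, with $\ell(0)=\ell(1)=0$. For $b\in[0,1]$, define $\alpha<\beta$ by
\[
F(\alpha)+\alpha f(\alpha)=b=F(\beta)-(1-\beta)f(\beta).
\]
We have $\alpha=0$ at $b=0$ and $\beta=1$ at $b=1$. So we can fix $b$ with $\ell(\alpha)=\ell(\beta)$, and we call this common value $p^*$. Let $\Lambda$ equal $F+tf$ on $[0,\alpha]$, the constant $b$ on $[\alpha,\beta]$, and $F-(1-t)f$ on $[\beta,1]$. It is a continuous distribution function.

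The \emph{upper decoy} of size $\tau$ reports $\omega$ if $\xi>1-\tau$. Otherwise it reports an independent draw from the same top $\tau$-fraction of the prior. Lower decoys are defined by reflection. Related constructions appear in \citet{KHYang} and \citet{KW}.

\begin{proposition}
The optimal revenue is $\int\ell\dd\Lambda$, and it is attained as follows. Types in $[\alpha,\beta]$ buy full information at price $p^*$. A type $t\in(0,\alpha)$ pays $\ell(t)-t\ell'(t)$ for an upper decoy whose size $\tau\in[t,1]$ solves $\ell(\tau)=\tau\ell'(t)$, where $\ell'$ is the right derivative. Types above $\beta$ buy the corresponding lower decoys.
\end{proposition}
\begin{proof}
In a feasible mechanism, let $L(t)$ be the expected loss of type $t$ plus his payment. It is a minimum of affine functions with slopes in $[-1,1]$, and $L\le\ell$. Let $O$ and $S$ be his expected overstock and shortage. Then $L'(t)=O-S$ for almost every $t$. Put $\sigma=(\Lambda-F)/f$, which lies in $[t-1,t]$. Then
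\[
p_t=L(t)-tO-(1-t)S\ \le\ L(t)-\sigma(t)L'(t).
\]
Integrating by parts bounds the revenue by $\int L\dd\Lambda\le\int\ell\dd\Lambda$. Here $\Lambda$ is a multiplier on the participation constraints, as in \citet{Jullien}, and $t-\sigma(t)$ is the mixed virtual value of \citet{LSX} truncated to $[0,1]$.

Now fix $t\in(0,\alpha)$ and write $y=\ell'(t)$. Concavity gives $0\le y\le\ell(t)/t$, so $\tau$ exists and the price is non-negative. Given the report, the state equals the report with probability $\tau$. Otherwise it is drawn from the bottom $(1-\tau)$-fraction of the prior. So a type $x\le\tau$ stocks the reported amount and has a loss proportional to $x$. A type $x\ge\tau$ acts as if uninformed and loses $\ell(x)$. The two expressions agree at $x=\tau$, so type $x$ loses $\min\{yx,\ell(x)\}$.

Including the price, this contract costs type $x$ at least $\min\{\ell(t)+y(x-t),\ell(x)\}=\ell(x)$, with equality at $x=t$. Lower decoys are symmetric. Since $\ell\ge p^*$ on $[\alpha,\beta]$ and $\ell\le p^*$ elsewhere, the mechanism is feasible, with $L=\min\{\ell,p^*\}$. Its payments equal $L-\sigma L'$ almost everywhere, and $L=\ell$ on the support of $\Lambda$. It therefore attains the bound.
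\end{proof}

\begin{thebibliography}{99}
\bibitem[Babaioff et~al.(2012)]{BKP} M.~Babaioff, R.~Kleinberg and R.~Paes Leme (2012). Optimal mechanisms for selling information. \emph{ACM EC}.
\bibitem[Bergemann et~al.(2018)]{BBS} D.~Bergemann, A.~Bonatti and A.~Smolin (2018). The design and price of information. \emph{American Economic Review} 108, 1--48.
\bibitem[Bergemann et~al.(2022)]{BCVZ} D.~Bergemann, Y.~Cai, G.~Velegkas and M.~Zhao (2022). Is selling complete information (approximately) optimal? arXiv:2202.09013.
\bibitem[Cai and Velegkas(2021)]{CV} Y.~Cai and G.~Velegkas (2021). How to sell information optimally: an algorithmic study. \emph{ITCS}.
\bibitem[Gentzkow and Kamenica(2016)]{GK} M.~Gentzkow and E.~Kamenica (2016). A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review} 106(5), 597--601.
\bibitem[Jullien(2000)]{Jullien} B.~Jullien (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory} 93, 1--47.
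\bibitem[Karlin(1968)]{Karlin} S.~Karlin (1968). \emph{Total Positivity}, Volume I. Stanford University Press.
\bibitem[Kolotilin et~al.(2022)]{KMZ} A.~Kolotilin, T.~Mylovanov and A.~Zapechelnyuk (2022). Censorship as optimal persuasion. \emph{Theoretical Economics} 17, 561--585.
\bibitem[Kolotilin and Wolitzky(2024)]{KW} A.~Kolotilin and A.~Wolitzky (2024). Distributions of posterior quantiles via matching. \emph{Theoretical Economics} 19.
\bibitem[Kuwahara et~al.(2026)]{KSY} K.~Kuwahara, K.~Shimizu and A.~Yago (2026). When is posted pricing optimal for selling information? arXiv:2612.03040.
\bibitem[Lewis and Sappington(1989)]{LS} T.~Lewis and D.~Sappington (1989). Countervailing incentives in agency problems. \emph{Journal of Economic Theory} 49, 294--313.
\bibitem[Liu et~al.(2021)]{LSX} S.~Liu, W.~Shen and H.~Xu (2021). Optimal pricing of information. \emph{ACM EC}.
\bibitem[Strassen(1965)]{Strassen} V.~Strassen (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
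\bibitem[F.~Yang(2026)]{FYang} F.~Yang (2026). Screening frontiers. arXiv:2602.20087.
\bibitem[K.~H.~Yang(2022)]{KHYang} K.~H.~Yang (2022). Selling consumer data for profit: optimal market-segmentation design and its consequences. \emph{American Economic Review} 112, 1364--1393.
\bibitem[Zhong(2018)]{Zhong} W.~Zhong (2018). Selling information. arXiv:1809.06770.
\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:two}}\label{app}

\emph{The types.}
If $h(r-d)/h(r)$ were non-decreasing in $r$ for every $d>0$, then $h(r-d)h(r+d)\le h(r)^2$, and $h$ would be log-concave. Fix a $d$ for which this ratio is not non-decreasing. It is not non-increasing either, since that would imply $H(r-d)\ge H(r)$.

Take the types $0$ and $d$. We claim that they can be named $t$ and $x$, in some order, so that $\rho=h_x/h_t$ is at least $1$ on an interval $[r_1,r_2]$ and one of the following holds at an interior point $m$:
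\[
\text{(I)}\ \ \rho(m)=\min_{[r_1,r_2]}\rho<\min\{\rho(r_1),\rho(r_2)\},\qquad
\text{(II)}\ \ \rho(m)=\max_{[r_1,r_2]}\rho>\max\{\rho(r_1),\rho(r_2)\}.
\]
Indeed, since the ratio is not monotone, under one naming it satisfies (II) on some interval. If $\rho(m)>1$, shrink the interval to the nearest points at which $\rho$ equals a level slightly below $\rho(m)$. If $\rho(m)\le1$, exchange the names to obtain (I).

\medskip
\emph{The seller's objective.}
Let the prior be supported in $[r_1,r_2]$, and let $x$ have probability $\lambda\in(0,1)$. If $t$ receives $I$, then $p_t\le v_t(I)$ and $p_x\le p_t+v_x(\bar I-I)$. So the revenue is at most
\[
\lambda v_x(\bar I)+\int I\,g_\lambda,\qquad g_\lambda=h_t-\lambda h_x .
\]
Since $\rho\ge1$, it is feasible to sell $I$ and $\bar I$ at the prices that make both bounds tight. It thus suffices to find a prior, a number $\lambda$, and an experiment for which $\int I g_\lambda$ is larger than for every censorship. Put $\lambda_0=1/\rho(m)$.

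\medskip
\emph{Case (I).}
Here $\lambda_0\le1$, and $g_{\lambda_0}\le0$ on $[r_1,r_2]$, with strict inequality near both ends. Take the prior on $\{r_1,r_2\}$ with mean $m$. It is enough to consider $q\le\Pr(\omega=r_1)$. Then $A_q(r)=q(r-r_1)$ on $[r_1,m]$, and $A_q\le q(m-r_1)$ everywhere. So $\int A_qg_{\lambda_0}\le-\kappa q$ for a constant $\kappa>0$, while $v_x(A_q)\le q(m-r_1)$. Lower censorship satisfies the reflected bounds.

Hence, for $\lambda$ slightly below $\lambda_0$, every censorship has $\int Ig_\lambda\le0$. But $g_\lambda>0$ near $m$. For small $\epsilon$, the experiment with equally likely posterior means $m\pm\epsilon$ has $\int Ig_\lambda>0$.

\medskip
\emph{Case (II).}
Here $\lambda_0<1$, and $g_{\lambda_0}\ge0$ on $[r_1,r_2]$, with strict inequality near both ends. Let $\epsilon_0=\frac12\min\{m-r_1,r_2-m\}$. For $0<\epsilon\le\epsilon_0$, take the uniform prior on $\{r_1,m-\epsilon,m+\epsilon,r_2\}$.

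If $q\ge3/4$, then $A_q=\bar I$. Otherwise let $\nu$ be the part of the prior that $A_q$ pools. It has mass $1/4$ at $r_2$ and mass $s=3/4-q$ elsewhere. The difference $\phi=\bar I-A_q$ equals
\[
\phi(r)=\min\Big\{\int(y-r)^+\dd\nu(y),\ \int(r-y)^+\dd\nu(y)\Big\}.
\]
So $\phi\le s(r_2-r_1)$ everywhere, and $\phi(r)\ge s\min\{(r_2-r)/4,\ r-m-\epsilon_0\}$ on $[m+\epsilon_0,r_2]$. It follows that $v_x(\phi)\le s(r_2-r_1)$ and $\int\phi\,g_{\lambda_0}\ge\kappa s$, where $\kappa>0$ depends on neither $q$ nor $\epsilon$. Lower censorship satisfies the reflected bounds.

Hence we can fix $\lambda\in(\lambda_0,1)$, independently of $\epsilon$, so that no censorship does better than $\bar I$. Since $g_\lambda(m)<0$, we may choose $\epsilon$ with $g_\lambda<0$ on $[m-\epsilon,m+\epsilon]$. Pooling only the two middle states lowers $\bar I$ on this interval and nowhere else. That experiment does strictly better than $\bar I$, and so better than every censorship. \qed

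\end{document}
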